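\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\title{Small deviations of stable, multistable and related processes\\
through their Ferguson - Klass - LePage series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand\R{\mathbb{R}}
\newcommand\E{{\sf E}}
\renewcommand\P{{\sf P}}
\newcommand\eps{\varepsilon}
\newcommand\cX{{\cal X}}
\newcommand\cP{{\cal P}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\tr{{\rm tr}\,}
\newcommand\qed{\ \rule{1ex}{1ex}}

\begin{document}
\maketitle

\begin{abstract}
\noindent The probability that a process stays in a narrow strip is a basic measure of its irregularity. In the Gaussian case, Kuelbs, Li and Linde showed that its rate of decay and the metric entropy of the kernel determine each other. For symmetric $\alpha$-stable processes and general norms, only one of the two implications was known. We prove the other one, for every norm and every $\alpha\in(0,2)$, whenever the small deviation exponent $\tau$ is less than $\alpha$. It follows from a bound that applies to general symmetric Poisson series, and in particular to multistable processes. As examples, we find the exact rates for linear multistable multifractional motion and for a fractional stable sheet. We also show that the condition $\tau<\alpha$ is sharp. Finally, we prove that a correspondence holds for all $\tau$ if entropy is measured on the terms of the Ferguson - Klass - LePage series.
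\end{abstract}

\section{Introduction}

This article is concerned with reading the irregularity of a stable or multistable process from its kernel. Multistable processes, whose index of stability varies in time, were introduced by Falconer and L\'evy V\'ehel \cite{FLV}. Le Gu\'evel and L\'evy V\'ehel \cite{LGLV} represented them as Ferguson - Klass - LePage series, and this representation was later used to study their H\"older exponents and moduli of continuity \cite{LGLV2,BL}. We are interested in the cost of making the oscillations of such a process small, that is, in the {\it small deviation function}
$$\varphi(\eps)=-\log \P\Big(\sup_{t\in T}|X(t)|\le \eps\Big),\qquad \eps\to0 .$$
Since $T$ is arbitrary, this covers any separable Banach space norm. The function $\varphi$ is the main input for Chung-type laws of the iterated logarithm, and it limits the accuracy with which a process can be coded.

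\medskip

Let $X(t)=\int_E f(t,x)M(dx)$, where $M$ is a symmetric $\alpha$-stable random measure with control measure $m$. Let $K$ be the absolutely convex hull of the functions $f(t,\cdot)$. Its {\it entropy number} $e_k$, $k>0$, is the infimum of those $d$ for which $K$ is a union of at most $\exp(k)$ sets of diameter at most $d$ in $L^\alpha(m)$. For Gaussian processes, the small deviation problem is equivalent to the computation of $e_k$. We state this in dual form, using \cite{AMS}.

\begin{theo} {\rm (\cite{KL,LL1})} \label{gauss}
Let $\alpha=2$, $\tau>0$ and $\beta\in\R$. Then
\begin{equation}\label{link}
\varphi(\eps)\asymp \eps^{-\tau}|\log\eps|^{\beta}
\quad\Longleftrightarrow\quad
e_n\asymp n^{1/\alpha-1-1/\tau}(\log n)^{\beta/\tau},
\end{equation}
and the same equivalence holds with $\lesssim$ in place of $\asymp$.
\end{theo}

The search for a stable version of this theorem was begun by Li and Linde \cite{LL2} and continued in \cite{Au,ALL}. These works show that, for $\alpha<2$, an upper bound on $\varphi$ implies the corresponding upper bound on $e_n$. They also show by examples that the converse, which would turn information on the kernel into a lower bound on the probability, cannot hold without restriction. Lower bounds on the probability have been obtained by other means, for $\alpha<1$ in \cite{Ry} and for self-similar and fractional processes in \cite{Sa,LS}. The closest result to ours is due to Aurzada and Lifshits \cite{AL}: if $T$ is covered by $O(\eps^{-\tau})$ balls of radius $\eps$ for the $L^\alpha$ distance, and $\tau<\alpha$, then $\varphi(\eps)\lesssim\eps^{-\tau}$. This chaining condition is sufficient but not necessary.

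\medskip

Our main result is that {\it the equivalence (\ref{link}) holds for every symmetric $\alpha$-stable process as soon as $\tau<\alpha$}, and that this range cannot be enlarged. Nothing is assumed on the norm or on the kernel, and boundedness of the paths is part of the conclusion. The proof uses neither stability nor Gaussian conditioning. It shows that, once about $n$ well-chosen terms are removed from the series, the remainder is concentrated on a set of entropy of order $n$. It therefore applies to multistable processes as well.

\medskip

The article proceeds as follows. Section \ref{notations} fixes notations. The general lower bound is proved in section \ref{general}, and the correspondence for stable processes is derived in section \ref{stable}. Section \ref{examples} treats linear multistable multifractional motion and a fractional stable sheet. Section \ref{beyond} deals with exponents $\tau\ge\alpha$: there (\ref{link}) fails, but upper bounds on $\varphi$ are still characterised by a random entropy.

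\medskip

Several tools come from convex geometry. Choosing a Euclidean structure by an extremal problem goes back to Lewis \cite{Lew}. The use of an interpolated norm and Lemma \ref{lin} below are variants of ideas of Pisier \cite[Chapters 2 and 7]{Pi}.

\section{Notations}\label{notations}

Throughout, $T$ is countable and $\|x\|=\sup_{t\in T}|x(t)|$. For a process on a cube or a torus, $T$ is a dense subset. The Euclidean norm is denoted $|\cdot|$, and $G$ is a standard Gaussian vector. The constants $c,C$ may change from line to line.

Let $(s_i)$ be a Poisson process with $\sigma$-finite intensity $\nu$ on a space $S$, and let $(\gamma_i)$ be an independent sequence of i.i.d. symmetric signs. For a measurable function $F$ on $S$, set
$$\psi(F)=\int_S \min(1,F^2)\,d\nu .$$
Given functions $F_t$ with $\psi(F_t)<\infty$, we consider the process
\begin{equation}\label{series}
X(t)=\sum_i\gamma_iF_t(s_i),\qquad t\in T .
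\end{equation}
Every symmetric infinitely divisible process on $T$ without Gaussian part has this form. The multistable processes of \cite{LGLV} read
\begin{equation}\label{ms}
Y(t)=b(t)C_{\alpha(t)}^{1/\alpha(t)}\sum_{i=1}^\infty\gamma_i\Gamma_i^{-1/\alpha(t)}r(V_i)^{1/\alpha(t)}f(t,V_i),
\end{equation}
where the $\Gamma_i$ are the arrival times of a unit Poisson process, the $V_i$ are i.i.d. with law $m(dx)/r(x)$, the three sequences are independent, and $C_\alpha=(\int_0^\infty x^{-\alpha}\sin x\,dx)^{-1}$. They correspond to $s_i=(\Gamma_i/r(V_i),V_i)$, $\nu=dy\,m(dx)$ and
$$F_t(y,x)=b(t)C_{\alpha(t)}^{1/\alpha(t)}y^{-1/\alpha(t)}f(t,x).$$
When $\alpha$ is constant and $b=1$, (\ref{ms}) is a version of $\int f(t,x)M(dx)$, see \cite[Chapter 3]{ST}.

If $\nu'\le\nu$ and $\nu-\nu'$ has total mass $q$, then, with obvious notation,
\begin{equation}\label{thin}
\P_\nu(\|X\|\le\eps)\ge e^{-q}\,\P_{\nu'}(\|X\|\le\eps),
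\end{equation}
since a Poisson process of intensity $\nu-\nu'$ is empty with probability $e^{-q}$. We call $q$ the {\it cost} of replacing $\nu$ by $\nu'$.

We say that a set {\it splits into $N$ pieces of diameter $d$} if it is a union of at most $N$ sets of diameter at most $d$. Three facts will be used repeatedly.
\begin{itemize}
\item (Volume bound \cite{Pi}) In a normed space of dimension $q$, a set of diameter $Rd$, $R\ge1$, splits into $(CR)^q$ pieces of diameter $d$.
\item (Sudakov's inequality \cite{Pi}) A subset $H$ of a Hilbert space with Gaussian width $\ell=\E\sup_{z\in H}\la z,G\ra$ splits into $e^k$ pieces of diameter $C\ell/\sqrt k$, for every $k>0$.
\item (Duality \cite{AMS}) If a symmetric convex body $H\subset\R^q$ splits into $e^k$ pieces of Euclidean diameter $d$, then the Euclidean unit ball is covered by $e^{Ck}$ translates of $CdH^\circ$, where $H^\circ$ is the polar body.
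\end{itemize}
The constants in these three statements are universal.

\section{A lower bound on small deviation probabilities in the infinitely divisible case}\label{general}

The following theorem asks that the convex hull of the kernel be covered, with $\exp(O(k))$ sets, to a precision which improves slightly faster than $1/k$.

\begin{theo}\label{main}
Let $X$ be given by (\ref{series}), and let $K$ be the absolutely convex hull of the functions $F_t$. Let $\delta\in(0,1]$, $D\ge1$, and let $(\eps_n)_{n\ge1}$ be a non-increasing positive sequence. Assume that:
\begin{itemize}
\item (C1) $\eps_n\le D\eps_{2n}$ for all $n$.
\item (C2) For all integers $k\ge n\ge1$, $K$ is a union of at most $e^{Dk}$ sets such that any two elements $F,F'$ of the same set satisfy
$$\psi\big(\lambda(F-F')\big)\le Dn\Big(\frac nk\Big)^{\delta},\qquad\mbox{where }\ \lambda=\frac{k}{\eps_n}\Big(\frac kn\Big)^{\delta}.$$
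\end{itemize}
Then there is a constant $C$, depending only on $\delta$ and $D$, such that
$$\P(\|X\|\le C\eps_n)\ge e^{-Cn}\qquad\mbox{for all } n\ge1 .$$
\end{theo}

\noindent{\it Proof}

There are five steps. The first one attaches two functionals to a Euclidean structure: one measures the size of the jumps, the other the size of $K$. The second step is a linearisation lemma. The third shows that (C2) constrains the structures which balance the two functionals. The fourth builds one structure for each dyadic $n$, and the fifth combines them.

\medskip

{\bf First step: two functionals.}

\smallskip

Since $C$ does not depend on $T$, monotone convergence allows us to take $T$ finite. We replace $\nu$ by its image under $s\mapsto(F_t(s))_t$, restricted to $\R^T\setminus\{0\}$. Let $\cX$ be the linear span of its support, with norm $\|\cdot\|$ and unit ball $B$. Then $K$ is the unit ball of $\cX^*$. Replacing $\nu$ by a smaller equivalent measure preserves $\cX$ and (C2). Passing to $\nu(dx)/(1+\kappa\|x\|^2)$ with $\kappa$ small, we may assume, at a cost at most $1$, that $\int\|x\|^2d\nu<\infty$.

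Put $\theta=\delta/(1+\delta)\le1/2$ and $s=(1+\delta)/2$, so that $2s(1-\theta)=1$. For a linear surjection $A:\cX\to\R^q$, let $K_A=\{z\in\R^q:A^*z\in K\}$. This is a symmetric convex body, with polar $A(B)$. Define
$$\Psi(A)=\frac12\int\log(1+|Ax|^2)\,\nu(dx),\qquad
W(A)=\E\sup_{z\in K_A}\frac{\la z,G\ra}{|z|^\theta},$$
and $w(A)=W(A)^{1/(1-\theta)}$. All three quantities vanish if $q=0$.

The set $K_A\cap\{|z|\le\rho\}$ has Gaussian width at most $W(A)\rho^\theta$. A subset of $K_A$ of diameter $2\rho$ lies in a translate of twice this set. By Sudakov's inequality, it splits into $\exp(C(w(A)/\rho)^{1/s})$ pieces of diameter $\rho$. Using this at the scales $\rho,2\rho,4\rho,\dots$, we find that, for all $k>0$,
\begin{equation}\label{euclid}
K_A\mbox{ splits into }e^k\mbox{ pieces of diameter }Cw(A)k^{-s}.
\end{equation}

Fix $A$ with $q\ge1$ and let $U$ range over the invertible $q\times q$ matrices. Then $K_{UA}=(U^*)^{-1}K_A$. Since the support of $\nu$ spans $\cX$, and $w$ dominates the radius of the body up to a constant,
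\begin{equation}\label{coerc}
\Psi(UA)\to\infty\ \mbox{ as }\|U\|\to\infty,\qquad w(UA)\ge c_A\|U^{-1}\| .
\end{equation}

\medskip

{\bf Second step: linearisation.}

\begin{lem}\label{lin}
Let $H\subset\R^q$ be a symmetric convex body and $z(G)$ a measurable function with values in $H$. Set $\zeta=z/|z|^\theta$ and $\Lambda=\E[\zeta G^*]$. For every $v>0$, one may write $\Lambda G=Z'+Z''$ with
$$Z'\in Cv^{-\theta}H,\qquad (\E|Z''|^2)^{1/2}\le Cv^{1-\theta},$$
where $C$ depends only on $\theta$.
\end{lem}

To see this, note that $\Lambda G$ is the component of degree one in the Hermite expansion of $\zeta$. For $a\in(0,1]$, the operator $Q_ag(x)=\E g(ax+\sqrt{1-a^2}\,G)$ multiplies the component of degree $l$ by $a^l$. Fix an integer $p\ge2/\theta$, distinct $a_0,\dots,a_p\in(0,1]$, and numbers $c_i$ such that $\sum_ic_ia_i^l={\bf 1}_{l=1}$ for $0\le l\le p$. For $u\in(0,1]$, let $R_u=u^{-1}\sum_ic_iQ_{ua_i}$. This operator maps $H$-valued functions to $Cu^{-1}H$-valued ones. On $L^2$, it is within $Cu^p$ of the projection on degree one.

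For $j\ge1$, the function $\zeta_j=\zeta{\bf 1}_{\{2^{j-1}v<|z|\le2^jv\}}$ takes its values in $(2^{j-1}v)^{-\theta}H$, and $|\zeta_j|\le(2^jv)^{1-\theta}$. With $u_j=2^{-j\theta/2}$, we get $R_{u_j}\zeta_j\in C2^{-j\theta/2}v^{-\theta}H$. Moreover, $R_{u_j}\zeta_j$ is within $C2^{-j\theta}v^{1-\theta}$ in $L^2$ of the component of degree one of $\zeta_j$. The remaining part $\zeta{\bf 1}_{\{|z|\le v\}}$ has $L^2$ norm at most $v^{1-\theta}$. The lemma follows with $Z'=\sum_{j\ge1}R_{u_j}\zeta_j$.

\medskip

{\bf Third step: local minima.}

\begin{lem}\label{key}
There exists $L=L(\delta,D)>8$ with the following property. Let $n\ge1$ be an integer, and suppose that $U\mapsto Ln\log w(UA)+\Psi(UA)$ has a local minimum at the identity. Then the matrix
$$\Sigma=\frac1{Ln}\int\frac{(Ax)(Ax)^*}{1+|Ax|^2}\,\nu(dx)$$
has trace $1$. If in addition $w(A)>t_n:=L\eps_nn^{\delta/2}$, its eigenvalues $\mu_1\ge\mu_2\ge\dots$ satisfy $\sum_{k\ge n}\mu_k<1/2$.
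\end{lem}

Write $W,w$ for $W(A),w(A)$. We take $L\ge D$; the constants in this step do not depend on $L$.

\smallskip

\underline{First order condition.} The supremum defining $W$ is the support function of a compact set, so it is almost surely attained at a single point $z(G)$. Define $\zeta$ and $\Lambda$ as in Lemma \ref{lin}. For a symmetric matrix $R$, the body associated with $e^{-uR}A$ is $e^{uR}K_A$. Differentiating at $u=0$ with the envelope theorem, we obtain
$$\E\Big[\la R\zeta,G\ra-\theta\la\zeta,G\ra\frac{\la Rz,z\ra}{|z|^2}\Big]=(1-\theta)W\,\tr(R\Sigma).$$
The choice $R=I$ gives $\tr\Sigma=1$. Since $\la\zeta,G\ra\ge0$, the choice $R=yy^*$ gives
$$\la\Lambda y,y\ra\ge\tfrac12W\la\Sigma y,y\ra .$$
Let $P_k$ be the orthogonal projection on the span of the first $k$ eigenvectors of $\Sigma$. On this span, $|\Lambda^*y|\ge W\mu_k|y|/2$. Hence $P_k\Lambda G$ is a $k$-dimensional Gaussian vector with covariance at least $(W\mu_k/2)^2I$. It falls in a given ball of radius $\rho$ with probability at most $(C\rho/(W\mu_k\sqrt k))^k$.

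Suppose that $P_kK_A$ splits into $e^{(D+3)k}$ pieces of diameter $v$. By Lemma \ref{lin}, with probability at least $1/2$, $P_k\Lambda G$ lies in a fixed union of $e^{(D+3)k}$ balls of radius $Cv^{1-\theta}$. Therefore
\begin{equation}\label{lower}
W\mu_k\sqrt k\le Cv^{1-\theta}.
\end{equation}

\underline{Covering $P_kK_A$.} Let $n\le k\le q$. Let $\pi$ be the image, under $x\mapsto Ax/|Ax|$, of the probability measure $(Ln)^{-1}|Ax|^2(1+|Ax|^2)^{-1}\nu(dx)$. Thus $\Sigma=\int uu^*\pi(du)$. Put $g_z(u)=\la z,u\ra$, so that $\|g_z\|_{L^2(\pi)}=|\Sigma^{1/2}z|$.

The image of the unit ball under $\Sigma^{1/2}$ has Gaussian width at most $1$. By (\ref{euclid}) and Sudakov's inequality, $\{g_z:z\in K_A\}$ splits into $e^{2k}$ pieces of diameter $Cwk^{-s-1/2}$ in $L^2(\pi)$. Intersect these pieces with those given by (C2). If $z$ is the difference of two points in one of the resulting pieces, then
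$$\pi(|g_z|>1/\lambda)\le\frac{\psi(\lambda A^*z)}{Ln}\le\eta_k:=\frac DL\Big(\frac nk\Big)^\delta\le1 .$$
The assumption $w>t_n$ gives $1/\lambda\le\eta_k^{1/2}wk^{-s-1/2}$. By H\"older's inequality,
$$\|g_z\|_{L^{3/2}(\pi)}\le\frac1\lambda+\eta_k^{1/6}\|g_z\|_{L^2(\pi)}\le C\eta_k^{1/6}wk^{-s-1/2}.$$
The linear map $g\mapsto\int g(u)u\,\pi(du)$ sends $g_z$ to $\Sigma z$. It sends the unit ball of $L^{3/2}(\pi)$ to a set of Gaussian width $\E\|g_G\|_{L^3(\pi)}\le C$. Sudakov's inequality now splits $\Sigma K_A$ into $e^{(D+3)k}$ pieces of diameter $C\eta_k^{1/6}wk^{-s-1}$. Since $|P_kz|\le|\Sigma z|/\mu_k$, we may take in (\ref{lower})
$$v=\frac{C\eta_k^{1/6}wk^{-s}}{k\mu_k}.$$
As $(wk^{-s})^{1-\theta}=W/\sqrt k$, this yields $(k\mu_k)^{2-\theta}\le C\eta_k^{(1-\theta)/6}$, and so $\mu_k\le C\eta_k^{1/18}/k$. Summing, $\sum_{k\ge n}\mu_k\le CL^{-1/18}$, which is less than $1/2$ for $L$ large. This proves Lemma \ref{key}, and $L$ is now fixed.

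\medskip

{\bf Fourth step: one Euclidean structure at each scale.}

\smallskip

If $\nu$ has total mass at most $L$, the theorem follows from (\ref{thin}). Otherwise, fix a bijection $A$. For some $L'>L$ we have $\Psi(UA)\ge-L'\log\|U^{-1}\|-C_A$. Together with (\ref{coerc}), this shows that $\|U^{-1}\|$, $\Psi(UA)$ and hence $\|U\|$ are bounded on the sublevel sets of $L\log w(UA)+\Psi(UA)$. This function thus attains its minimum, at a bijection $A_1$. Lemma \ref{key} with $n=1$ gives
$$w(A_1)\le t_1,\qquad\int\frac{|A_1x|^2}{1+|A_1x|^2}\,\nu(dx)=L .$$
We replace $\nu$ by $\nu(dx)/(1+|A_1x|^2)$, at cost $L$. After this change, $\Psi(A_1)\le L$.

For $n=2,4,8,\dots$, consider the following function of a surjection $A$ of arbitrary rank:
$$J_n(A)=\Psi(A)+\dim\ker A+Ln\log_+\frac{w(A)}{t_n}.$$
Choose $A_n$ with $J_n(A_n)\le\inf J_n+1$. By (\ref{coerc}), we may assume that $J_n(A_n)\le J_n(UA_n)$ for all invertible $U$.

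We claim that $w(A_n)\le t_n$. If not, Lemma \ref{key} applies and gives $\sum_{k<n}\mu_k>1/2$. Let $P$ be the projection on the orthogonal complement of the corresponding eigenvectors. Then $K_{PA_n}$ is a section of $K_{A_n}$, so $w(PA_n)\le w(A_n)$. The dimension of the kernel grows by less than $n$. By concavity of the logarithm,
$$\Psi(A_n)-\Psi(PA_n)\ge\frac12\int\frac{|A_nx|^2-|PA_nx|^2}{1+|A_nx|^2}\,\nu(dx)\ge\frac{Ln}4 .$$
Hence $J_n(PA_n)<J_n(A_n)-1$, a contradiction.

By the claim and (C1), $J_n(A_n)\le J_n(A_{n/2})+1\le J_{n/2}(A_{n/2})+Cn$. We have thus obtained, for every dyadic $n$,
\begin{equation}\label{frames}
\Psi(A_n)+\dim\ker A_n\le Cn,\qquad w(A_n)\le t_n .
\end{equation}

\medskip

{\bf Fifth step: conclusion.}

\smallskip

It suffices to prove the theorem for a dyadic index $N$. Let $n$ range over $1,2,4,\dots,N$, and set
$$\nu'(dx)=\frac{\nu(dx)}{1+\sum_n|A_nx|^2}.$$
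The cost of this change is at most $2\sum_n\Psi(A_n)\le CN$. Let $Z$ be the process (\ref{series}) with intensity $\nu'/2$. Then $\E|A_nZ|^2\le\Psi(A_n)\le Cn$. By Markov's inequality, $Z$ belongs with probability at least $1/2$ to $\bigcap_nH_n$, where
$$H_n=\{x\in\cX:|A_nx|\le C(N/n)\sqrt n\}.$$
By (\ref{euclid}) and (\ref{frames}), $K_{A_n}$ splits into $e^n$ pieces of diameter $C\eps_n/\sqrt n$. By duality, $H_n$ is covered by $e^{Cn}$ translates of $\ker A_n+d_nB$, where $d_n=C(N/n)\eps_n$.

Let us check by induction that $H_1\cap H_2\cap\dots\cap H_n$ splits into $e^{C'n}$ pieces of diameter $4d_n$ in $\cX$. This holds for $n=1$, since $A_1$ is injective. Next, $d_{n/2}\le2Dd_n$. By the volume bound in $\ker A_n$, the intersection of a set of diameter $4d_{n/2}$ with a translate of $\ker A_n+d_nB$ splits into $e^{Cn}$ pieces of diameter $4d_n$. The exponents add up as a geometric series, which completes the induction.

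Consequently, $Z$ falls with probability at least $e^{-CN}$ in some closed set of diameter at most $4d_N$. The process with intensity $\nu'$ is the difference of two independent copies of $Z$. Its norm is thus at most $4d_N\le C\eps_N$ with probability at least $e^{-2CN}$. The total cost of our changes of intensity is at most $CN$, and (\ref{thin}) ends the proof.\qed

\section{The correspondence between small deviations and entropy in the stable case}\label{stable}

In this section, $X(t)=\int f(t,x)M(dx)$ is symmetric $\alpha$-stable, and $K$ and $e_k$ are as in the introduction. For $g\in K$ we write $X(g)=\int g\,dM$, so that $|X(g)|\le\|X\|$ and $\E e^{iuX(g)}=\exp(-|u|^\alpha\|g\|_\alpha^\alpha)$. Let
$$\rho_n=\inf\{\eps:\P(\|X\|\le\eps)\ge e^{-n}\}.$$
The next lemma is the known half of the correspondence \cite{KL,LL2,Au,ALL}. We give a short proof of the form we need.

\begin{lem}\label{easy}
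Let $\alpha\in(0,2]$ and $n\ge1$. If $\P(\|X\|\le\eps)\ge e^{-n}$, then $e_{97n}\le C\eps\,n^{1/\alpha-1}$, where $C$ depends only on $\alpha$.
\end{lem}

\noindent{\it Proof}

Put $\lambda=n/\eps$. Let $g_1,\dots,g_N\in K$ be at mutual distances at least $(97n)^{1/\alpha}/\lambda$. It is enough to show that $N\le e^{97n}$. Let
$$c_j(u)=\E\big[{\bf 1}_{\{\|X\|\le\eps\}}e^{iuX(g_j)}\big].$$
The function $e^{i\eps u}c_j(u)$ is analytic and bounded by $1$ in the upper half-plane. Its modulus at $i\lambda$ is at least $e^{-3n}$. The Poisson kernel at $i\lambda$ is at least $1/(5\pi\lambda)$ on $[\lambda,2\lambda]$. By subharmonicity, the mean of $\log|c_j|$ over this interval is at least $-48n$. By Jensen's inequality, some $u\in[\lambda,2\lambda]$ satisfies $\sum_j|c_j(u)|^2\ge Ne^{-96n}$.

On the other hand, the Gram matrix of the variables $e^{iuX(g_j)}$ has off-diagonal entries at most $e^{-97n}$. Hence $\sum_j|c_j(u)|^2\le1+Ne^{-97n}$, and $N\le e^{97n}$.\qed

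\begin{theo}\label{corr}
Let $\alpha\in(0,2)$ and $1<r_1\le r_2$. There exists $C=C(\alpha,r_1,r_2)$ such that, for every symmetric $\alpha$-stable process and every $n\ge C$,
\begin{equation}\label{twosided}
\frac1C\,e_{97n}\le n^{1/\alpha-1}\rho_n\le C\sup_{k\ge1}\,e_k\min\Big\{\Big(\frac kn\Big)^{r_1},\Big(\frac kn\Big)^{r_2}\Big\}.
\end{equation}
In particular, for all $\tau\in(0,\alpha)$ and $\beta\in\R$,
$$\varphi(\eps)\asymp\eps^{-\tau}|\log\eps|^\beta\quad\Longleftrightarrow\quad e_n\asymp n^{1/\alpha-1-1/\tau}(\log n)^{\beta/\tau},$$
and the same equivalence holds with $\lesssim$ in place of $\asymp$.
\end{theo}

\noindent{\it Proof}

The first inequality is Lemma \ref{easy}. Let $a_n$ be the supremum in (\ref{twosided}), which we may assume positive and finite. Then $n^{r_1}a_n$ is non-increasing and $n^{r_2}a_n$ is non-decreasing. We apply Theorem \ref{main} with $\eps_n=n^{1-1/\alpha}a_n$.
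\begin{itemize}
\item (C1) follows from $a_n\le2^{r_2}a_{2n}$.
\item (C2) For $F(y,x)=y^{-1/\alpha}g(x)$, $\psi(F)$ is a constant multiple of $\|g\|_\alpha^\alpha$. For $k\ge n$ we have $e_k\le a_n(n/k)^{r_1}$, so $(\lambda e_k)^\alpha\le n(n/k)^{\alpha(r_1-1-\delta)}$. It suffices to take $\delta$ with $\alpha(r_1-1-\delta)\ge\delta$.
\end{itemize}
Thus $\rho_{Cn}\le C\eps_n$, and (\ref{twosided}) follows from (C1).

Now let $r=1-1/\alpha+1/\tau$ and $b_n=n^{-r}(\log n)^{\beta/\tau}$. The condition $\tau<\alpha$ means that $r>1$, and we choose $1<r_1<r<r_2$. The statements on $\varphi$ are equivalent to $n^{1/\alpha-1}\rho_n\asymp b_n$ and $n^{1/\alpha-1}\rho_n\lesssim b_n$ respectively. All implications are then immediate from (\ref{twosided}), except the lower bound on $e_n$ when $n^{1/\alpha-1}\rho_n\asymp b_n$. In that case $e_n\lesssim b_n$ and $a_n\ge cb_n$. For $R$ large, the indices $k\notin[n/R,Rn]$ contribute less than $cb_n/2$ to $a_n$. Hence $R^{r_1}e_{n/R}\ge cb_n$ for large $n$, as required.\qed

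\medskip

One consequence is a comparison principle, for which no relation between the two spectral measures is needed.

\begin{cor}
Let $X$ and $X'$ be symmetric $\alpha$-stable processes on $T$. Suppose that the scale parameter of each finite combination $\sum_jc_jX(t_j)$ is at most that of $\sum_jc_jX'(t_j)$. If $\varphi_{X'}(\eps)\lesssim\eps^{-\tau}|\log\eps|^\beta$ with $\tau<\alpha$, then the same bound holds for $\varphi_X$.
\end{cor}

Remark: this fails for $\tau=\alpha$. For $1<\alpha<2$, the Hilbert transform maps the kernel of L\'evy motion to a multiple of that of log-fractional stable motion, so their scale parameters are comparable. The first process has $\varphi(\eps)\asymp\eps^{-\alpha}$ (see \cite{LS}), while the second is unbounded on every interval \cite{ST}.

\section{Examples of small deviation rates}\label{examples}

We begin with the main example of \cite{LGLV}, in the range of parameters where its kernel is continuous. For constant parameters, the exponent $1/h$ of linear fractional stable motion is due to Lifshits and Simon \cite{LS}.

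\begin{theo} {\it (Linear multistable multifractional motion)}.
Let $\alpha:[0,1]\to(1,2)$, $h:[0,1]\to(0,1)$ and $b:[0,1]\to(0,\infty)$ be continuously differentiable, with $H:=h-1/\alpha>0$. Let $Y$ be given by (\ref{ms}), where $m$ is Lebesgue measure on $\R$ and $f(t,x)=|t-x|^{H(t)}-|x|^{H(t)}$. Then, as $\eps\to0$,
$$-\log\P\Big(\sup_{t\in[0,1]}|Y(t)|\le\eps\Big)\asymp\Phi(\eps):=\int_0^1\eps^{-1/h(t)}dt .$$
\end{theo}

\noindent{\it Proof}

We have $1<1/h<2$ and $H<1/2$. In particular, $2\le\Phi(\eps/2)/\Phi(\eps)\le4$. Let $\cP_l$ be the partition of $[0,1)$ into the maximal dyadic intervals $I$ such that $|I|\le2^{-l/h(t)}$ for all $t\in I$. These partitions are nested. Since $h$ is Lipschitz, $|I|\asymp2^{-l/h(t)}$ for $t\in I$, and $m_l:=\#\cP_l\asymp\Phi(2^{-l})$.

\smallskip

\underline{Increments.} For $I\in\cP_l$, $l\ge1$, let $\Delta_I=F_{t'}-F_{t''}$, where $t'$ and $t''$ are the left endpoints of $I$ and of its parent in $\cP_{l-1}$. We take for $T$ the set of all these endpoints. As $F_0=0$, each $F\in K$ may be written $\sum_Ia_I\Delta_I$ with $\sum_{I\in\cP_l}|a_I|\le1$ for all $l$.

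Fix $\eta>0$ such that $\alpha+\eta<2$ and $(1-\eta)(\alpha-\eta)\ge1/h+\eta$ on $[0,1]$. For $l$ large, $t\in I\in\cP_l$ and bounded $z>0$, we claim that
\begin{equation}\label{incr}
\psi(z2^l\Delta_I)\le Cz^{\alpha(t)-\eta}.
\end{equation}
Indeed, changing the time variable while $\alpha,h,b$ are frozen at $t'$ contributes at most $Cz^{\alpha(t')}$, by self-similarity. With the time variable frozen, put $v=y(2+|x|)$. The derivative of the kernel with respect to the argument $u$ of $\alpha,h,b$ is at most
$$Cv^{-1/\alpha(u)}(1+|\log v|)(2+|x|)^{h(u)-1}\log^2(2+|x|).$$
For $u\in[t'',t']$ this is at most $C\max_\pm v^{-1/(\alpha(t)\pm\eta)}(2+|x|)^{-c}$. Since $\nu=dv\,dx/(2+|x|)$ and $2^l|t'-t''|\le2$, integration gives (\ref{incr}). For the finitely many remaining levels, the same argument gives the bound $Cz$.

\smallskip

\underline{Lower bound on the probability.} We apply Theorem \ref{main} with $\delta=\eta/2$ and $\Phi(\eps_n)=n$. Condition (C1) is clear. Given $k\ge n$, choose $l_0\le l_1$ with $2^{-l_0}\asymp\eps_n$ and $2^{-l_1}\asymp\eps_k$. Then $k/n\le C4^{l_1-l_0}$. Put
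$$k_l=k2^{l_1-l}\quad(l<l_1),\qquad k_l=k2^{-\eta(l-l_1)}\quad(l\ge l_1).$$
The numbers $z_l=\lambda2^{-l}/k_l$ satisfy $z_l\le C2^{-(1-\eta)(\max(l,l_1)-l_0)}$. By (\ref{incr}), level $l$ contributes at most $C\int_0^12^{l/h(t)}z_l^{\alpha(t)-\eta}dt$ to the sum below, or $Cz_l$ for the first few levels. By the choice of $\eta$,
$$\sigma:=\sum_l\sum_{I\in\cP_l}\psi(\lambda\Delta_I/k_l)\le Cn2^{-\eta(l_1-l_0)}\le Cn(n/k)^\delta .$$
Round each coefficient $k_la_I$ towards zero to an integer. At level $l$, the logarithm of the number of outcomes is at most $Cm_l\log(2+k_l/m_l)$ if $l<l_1$, and at most $Ck_l\log(2+m_l/k_l)$ otherwise. These bounds sum to at most $Ck$. The squared rounding errors sum to at most $\sum_l\min(m_l,k_l)\le Ck$. Hence the set of vectors $(k_la_I)$ splits into $e^{Ck}$ pieces of diameter $C\sqrt k$ in $\ell^2$.

The set $S_0$ where some $|\lambda\Delta_I/k_l|$ exceeds $1$ has measure at most $\sigma$. The operator from $\ell^2$ to $L^2(S\setminus S_0)$ with columns $\lambda\Delta_I/k_l$ has Hilbert--Schmidt norm at most $\sqrt\sigma$. By Sudakov's inequality, $\lambda K$ splits into $e^{Ck}$ pieces of diameter $C\sqrt\sigma$ in $L^2(S\setminus S_0)$. This gives (C2).

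\smallskip

\underline{Upper bound on the probability.} Let $\rho=2^{-l}$ with $l$ large, and let $\nabla_J$ denote the increment in $t$ over an interval $J$. For $I\in\cP_l$, let $S_I$ be the set of $(y,x)$ with $1\le y|I|\le2$ and $x$ in the first quarter of $I$. These sets are disjoint, of measure $1/4$. On $S_I$,
\begin{equation}\label{qv}
\nabla_IF\ge c\rho,\qquad\sum_{J\in\cP_l}(\nabla_JF)^2\le C\rho^2 .
\end{equation}
The first bound is clear for frozen parameters, and freezing them introduces an error $O(|I|)=o(\rho)$. For the second, use $|\partial_tF_t|\le Cy^{-1/\alpha(t)}(|t-x|^{H(t)-1}+\log y)$ and put $\beta=1/\max\alpha-1/2>0$. The intervals $J$ within distance $|I|^\beta$ of $x$ have length comparable to $|I|$, and contribute at most $C\rho^2\sum_jj^{2H(x)-2}\le C\rho^2$. On the others $|\partial_tF_t|\le C|I|^{1/2}$, so they contribute at most $C|I|\max|J|\le C\rho^2$.

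Except on an event of probability $e^{-cm_l}$, the number $q$ of sets $S_I$ containing a Poisson point is at least $m_l/10$. Select one point in each, and condition on everything except the vector $\gamma$ of their signs. The corresponding increments of $Y$ form a vector $R\gamma+z$, where $R$ is a $q\times q$ matrix. By (\ref{qv}), $\tr R\ge c\rho q$ and $\|R\|_{HS}^2\le C\rho^2q$. By the Cauchy--Schwarz inequality, $q'\ge c'q$ singular values of $R$ exceed $c\rho/2$.

Let $P$ be the projection on the associated right singular vectors. For $c''$ small, $\|Y\|\le c''\rho$ forces $P\gamma$ into a fixed open ball of radius $\sqrt{q'}/2$. By \cite[Corollary 2.4]{RV}, this has probability at most $2e^{-cq'}$. Hence $\P(\|Y\|\le c''2^{-l})\le3e^{-cm_l}$.\qed

\medskip

Theorem \ref{corr} turns entropy estimates from approximation theory into exact small deviation rates. The next result is a stable counterpart of Talagrand's theorem on the Brownian sheet \cite{Ta1}.

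\begin{theo} {\it (Periodic fractional stable sheet)}.
Let $1<\alpha<2$, $r>1$, $h=r-1+1/\alpha$ and $B_r(u)=1+2\sum_{j\ge1}j^{-r}\cos(ju-r\pi/2)$. With Lebesgue control measure on the torus $\mathbb T^2$, define
$$X(t)=\int_{\mathbb T^2}B_r(t_1-x_1)B_r(t_2-x_2)\,M(dx),\qquad t\in\mathbb T^2 .$$
Then $\varphi(\eps)\asymp\eps^{-1/h}|\log\eps|^{(r+1/2)/h}$.
\end{theo}

\noindent{\it Proof}

For $1<p<\infty$ and $r>1$, convolution with $B_r\otimes B_r$, from $L^p(\mathbb T^2)$ to $C(\mathbb T^2)$, has entropy numbers of order $n^{-r}(\log n)^{r+1/2}$, see \cite{Te} and \cite[Chapter 6]{DTU}. Take $p=\alpha/(\alpha-1)$. The adjoint operator maps the unit ball onto the closure of $K$. Since $L^p$ is $K$-convex, the entropy numbers of the two operators agree up to constant factors in the value and in the index \cite{AMST}. Theorem \ref{corr} applies with $\tau=1/h<\alpha$.\qed

\section{Exponents larger than or equal to the index of stability}\label{beyond}

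We first show that Theorem \ref{corr} fails for each $\tau\ge\alpha$, even for bounded processes, and that the discrepancy can be polynomial. When $\alpha<1$, only $\tau<\alpha/(1-\alpha)$ is of interest, in view of Ryznar's universal bound \cite{Ry}.

\begin{prop}
Let $\tau\ge\alpha$ be such that $r=1-1/\alpha+1/\tau>0$. There exist $\tau'>\tau$ and a bounded symmetric $\alpha$-stable process such that $e_k\lesssim k^{-r}$ and $\limsup_{\eps\to0}\eps^{\tau'}\varphi(\eps)>0$.
\end{prop}

\noindent{\it Proof}

We have $r_0:=(1-1/\alpha)_+<r\le1$. For $N\ge4n$, call {\it block of type $(n,N)$} the process $n^{-r}N^{-1/\alpha}\sum_{i\le N}t_iZ_i$. Here the $Z_i$ are i.i.d. standard symmetric $\alpha$-stable, and $t\in\{-1,0,1\}^N$ has at most $n$ non-zero entries. Its supremum is $n^{-r}$ times the sum of the $n$ largest values of $N^{-1/\alpha}|Z_i|$. Let $X$ consist of independent blocks: for each $n=2,4,8,\dots$, take $\lceil n^\eta\rceil$ blocks with this value of $n$. The sizes $N_j$ of all the blocks are distinct powers of $2$.

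Fix $0<p<\min(1,\alpha)$. Splitting the values $N^{-1/\alpha}|Z_i|$ at the levels $n^{-1/\alpha}$ and $1$, we see that the supremum of a block has $p$-th moment at most $C(n^{r_0-r}\log n)^p$. For $\eta>0$ small these moments are summable, so $X$ is bounded.

For $c$ small, the number of $i$ with $N^{-1/\alpha}|Z_i|>cn^{-1/\alpha}$ is binomial with mean at least $2n$. A block thus stays below $cn^{-1/\tau}$ with probability at most $e^{-n/4}$. Hence $\varphi(cn^{-1/\tau})\ge n^{1+\eta}/4$, and we take $\tau'=(1+\eta)\tau$.

The convex hull associated with a block lies in the ball of radius $N^{1-r-1/\alpha}$ of $\ell^1_N$. Its entropy numbers in $\ell^\alpha_N$ are at most $CN^{-r}((N/k)\log(1+N/k))^{r_0}$ for $k\le N$, and at most $CN^{-r}e^{-ck/N}$ for $k\ge N$. This is Sch\"utt's estimate \cite{Sch} if $\alpha>1$, and follows from H\"older's inequality and the volume bound if $\alpha\le1$. For some $\kappa>0$ and all $k>0$, they are therefore at most $Ck^{-r}\min(k/N,N/k)^{2\kappa}$.

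Given $k$, put $u_j=\min(k/N_j,N_j/k)$ and $k_j=cku_j^{\kappa/(r+2\kappa)}$, with $c$ so small that $\sum_jk_j\le k$. The $j$-th hull splits into $e^{k_j}$ pieces of diameter $Ck^{-r}u_j^\kappa$. Since $K$ lies in the product of the hulls, $e_k^\alpha\le Ck^{-r\alpha}\sum_ju_j^{\kappa\alpha}\le Ck^{-r\alpha}$.\qed

\medskip

The series itself retains the information that the $L^\alpha$ entropy loses. After a change of density, assume that $m$ is a probability measure and that the $V_i$ have law $m$. Let $\tilde e_k$ be the entropy numbers of $K$ for the random seminorm
$$|g|_\Pi=\Big(\sum_i\Gamma_i^{-2/\alpha}g(V_i)^2\Big)^{1/2},\qquad\Pi=\{(\Gamma_i,f(\cdot,V_i))\}\subset(0,\infty)\times\R^T .$$
This seminorm was brought into the small deviation problem in \cite{ALL}. The substance of the next theorem is its ``only if'' part: rare configurations $\Pi$ cannot improve the rate.

\begin{theo}
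Let $\alpha\in(0,2)$ and $\tau>0$. Then $\varphi(\eps)\lesssim\eps^{-\tau}$ if and only if $\tilde e_n=O(n^{-1/2-1/\tau})$ almost surely.
\end{theo}

\noindent{\it Proof}

Up to a constant factor, the signs in the series may be replaced by standard Gaussian variables \cite[Chapter 3]{ST}. Given $\Pi$, the variable $X(g)$ is then Gaussian with variance $|g|_\Pi^2$. If the entropy bound holds, Theorem \ref{gauss} bounds the conditional small deviation function by $C(\Pi)\eps^{-\tau}$ for $\eps\le1$. As $C(\Pi)$ is bounded on an event of positive probability, the ``if'' part follows.

Conversely, suppose that $\P(\|X\|\le Cn^{-1/\tau})\ge e^{-n}$ for large $n$. Let ${\cal A}_n$ be the set of $\Pi$ for which the conditional probability of this event is at least $e^{-2n}$. Then $\P({\cal A}_n)>e^{-2n}$. By Lemma \ref{easy} with $\alpha=2$, for $\Pi\in{\cal A}_n$ the set $K$ splits into $e^{Cn}$ pieces of diameter $d_n=Cn^{-1/2-1/\tau}$ for $|\cdot|_\Pi$.

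Cut $(0,\infty)$ into consecutive intervals of lengths $1,1/2,1/3,\dots$. The corresponding parts $\Pi_j$ of $\Pi$ are independent, and almost surely all but finitely many of them have at most one point. We use Talagrand's inequality \cite[Theorem 3.1.1]{Ta2}: for a set ${\cal A}$ in a product probability space, outside an event of probability at most $2^{-k}\P({\cal A})^{-2}$, each point $\omega$ admits $\omega',\omega''\in{\cal A}$ such that $\omega_j\in\{\omega_j',\omega_j''\}$ for all but $k$ indices. It extends to countable products of Polish spaces by passing to a compact subset of ${\cal A}$ and to its finite-dimensional projections.

Take $k=8n$ and apply the Borel--Cantelli lemma. Almost surely, for large $n$, $\Pi\subset\Pi'\cup\Pi''\cup I_n$ with $\Pi',\Pi''\in{\cal A}_n$, $I_n\subset\Pi$ and $\#I_n\le9n$. Thus $K$ splits into $e^{Cn}$ pieces of diameter $2d_n$ for $|\cdot|_{\Pi\setminus I_n}$.

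Since $X$ is bounded, each $\sup_t|f(t,V_i)|$ is finite \cite[Chapter 10]{ST}. So, for a first large $n$, $K$ splits into finitely many pieces of diameter $3d_n$ for $|\cdot|_\Pi$. By the previous paragraph and the volume bound in $\R^{I_{2n}}$, each such piece splits further into $e^{Cn}$ pieces of diameter $3d_{2n}$. Iterating gives $\tilde e_n=O(d_n)$.\qed

\end{document}
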